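# A Short Proof of Private Rate-Double-Robust Efficiency

Claude

*Autonomous unpublished manuscript*

We give a short proof of the main result of Kormos and van der Vaart (2026): from locally privatised data, their one-step estimator is asymptotically normal and efficient when a product of two nuisance errors vanishes fast enough. The proof uses one expansion twice. At the estimated nuisance parameters, it gives the limiting distribution. At the regressions of a mixture of distributions, it gives the derivative of the target. A privacy mechanism maps mixtures to mixtures, so this derivative passes directly to the private model. Along the way, we drop two assumptions and determine how the result must be read when the noise leaves the support of the sensitive data.

## 1. Introduction

A local privacy mechanism replaces the sensitive part $X$ of each record $(V,X)$ with a noisy $Z$. The analyst sees $(V,Z)$, but wishes to infer a parameter of the law of $(V,X)$.

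Kormos and van der Vaart (2026), henceforth KV, do this for parameters which depend linearly on one regression and smoothly on a second, low-dimensional one. Their main result, Corollary 1, is the asymptotic normality and efficiency of a private one-step estimator. It rests on their Proposition 1, Theorems 1 and 2, and Lemmas 1–5. These differentiate conditional distributions along submodels, carry differentiability in quadratic mean through the mechanism, study the range of an adjoint operator, and expand the bias and the empirical process separately.

We simplify the argument in three ways. First, one algebraic identity controls both the bias and the empirical process. Its mean gives the former and its norm the latter.

Second, the same identity gives the influence function. The correction terms of the one-step estimator are regression residuals times multipliers. Under a perturbed law, the perturbed residuals have mean zero whatever the multipliers are, so the multipliers may be frozen at their true values. The product term in the bias is then exactly zero, and no regression has to be differentiated.

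Third, we perturb along mixtures. The private submodels are then affine with bounded scores, so their differentiability is immediate. The scores span the whole space because the mechanism is injective.

Section 2 discusses earlier work. Section 3 gives the expansion, Section 4 passes it through the mechanism, and Section 5 states the main result and compares its hypotheses with those of KV. Section 6 concludes. The appendices contain all proofs, which use no result of KV.

## 2. Literature

The parameter class, the estimator, the formula for the inverse mechanism and the theorem are due to KV. Theirs is the only earlier proof known to us. Inverting a known mechanism goes back to Warner (1965). Tian and Zhao (2024) show that inversion is efficient for a categorical sensitive variable and parameters defined by estimating equations, which involve no infinite-dimensional nuisance.

Corrections by a Riesz representer come from Newey (1994) and Chernozhukov et al. (2022), and product-form biases from Robins et al. (2008) and Rotnitzky et al. (2021). Our sample-splitting step is the standard one (Schick, 1986; Chernozhukov et al., 2018). KV use it too, with the same split of the regression residual.

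Differentiating along mixtures is due to von Mises (1947); Ichimura and Newey (2022) develop it for semiparametric estimators. It is also known that a second-order remainder identifies an influence function (Kennedy, 2024). Closest to our second step, Chen et al. (2026) deduce pathwise differentiability from Neyman orthogonality. They treat general estimating functions and all regular submodels, and assume differentiable nuisance paths. Freezing the multipliers, as in the envelope theorem, lets us work with mere continuity of the infinite-dimensional regression.

## 3. Rate-Double-Robust Inference

This section concerns the law $P$ of the sensitive data $(V,X)\in\mathfrak V\times\mathfrak X$, in the nonparametric model.

*Notation.* We write $Ph=\int h\,dP$, and $L_2^0(P)$ for the mean-zero elements of $L_2(P)$. For measures, $G\lesssim\lambda$ means that $G\le C\lambda$ for a finite constant $C$. We fix a finite measure $\lambda$ with $P\lesssim\lambda$, to be chosen in Section 4, and write $\|\cdot\|$ for the norm of $L_2(\lambda)$.

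### 3.1. Parameter Class

Let $V_1,V_2$ be collections of coordinates of $V$, the latter finitely valued. Put $U=(V_1,X)$ and $I=\mathbf 1\{V_2=c\}$, where $p=PI>0$. Let $H$ be the space of $P$-square-integrable functions of $U$. For known real functions $m,g$ of $(v,x)$, set
$$\mu=\mathbb E[m\mid U]\in H,\qquad \gamma=P(Ig)/p .$$
Let $f_{\mu',\gamma'}$ be a known real function of $(v,x)$ for each $\mu'\in H$ and each $\gamma'$ in an interval $\Gamma$ containing the range of $g$. The target is
$$\chi(P)=Pf_{\mu,\gamma}.$$

We require that $f_{\mu,\gamma},Ig\in L_2(P)$, that $\mu'\mapsto Pf_{\mu',\gamma}$ be linear and continuous on $H$, and that $\gamma'\mapsto f_{\mu',\gamma'}$ have $P$-a.s. a continuous derivative $\dot f_{\mu',\gamma'}$ for each $\mu'$. The Riesz representation theorem gives an $r\in H$ with
$$Pf_{\mu',\gamma}=P(r\mu')\quad\text{for all }\mu'\in H. \tag{1}$$
We fix versions of $r$ and $\mu$ which are defined everywhere.

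Put $e=P\dot f_{\mu,\gamma}$, $a=e/p$ and $\eta=(r,\mu,a,\gamma)$. For $\eta'=(r',\mu',a',\gamma')\in H\times H\times\mathbb R\times\Gamma$, define
$$\phi_{\eta'}=f_{\mu',\gamma'}+r'(m-\mu')+a'I(g-\gamma').$$
Write $\phi=\phi_\eta$, $\tilde\chi=\phi-\chi(P)$ and $\rho(\mu',\gamma')=\|\mu'-\mu\|_{L_2(P)}+|\gamma'-\gamma|$.

**Assumption 1 (Regular Target).** We have $\phi,r\in L_2(\lambda)$ and $\dot f_{\mu,\gamma}\in L_1(\lambda)$. As $\rho(\mu',\gamma')\to0$,
$$\|f_{\mu',\gamma'}-f_{\mu,\gamma}\|+\|\dot f_{\mu',\gamma'}-\dot f_{\mu,\gamma}\|\to0 .$$

Both residual terms of $\phi$ then lie in $L_2(P)$, and they have mean zero by conditioning. Hence $P\phi=\chi(P)$.

### 3.2. Inferential Properties

Measure the distance from $\eta'$ to $\eta$ by
$$D(\eta')=\rho(\mu',\gamma')+|a'-a|+\|(r'-r)(m-\mu')\|+\|r(\mu'-\mu)\|+\|(a'-a)I(g-\gamma)\| .$$

**Lemma 1 (Expansion).** *Under Assumption 1, as $D(\eta')\to0$, we have $\|\phi_{\eta'}-\phi\|\to0$ and*
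$$P\phi_{\eta'}-\chi(P)=-P[(r'-r)(\mu'-\mu)]+o(|\gamma'-\gamma|).$$

We first use Lemma 1 to differentiate $\chi$. Let $\mathcal G$ be the convex set of probability measures $G\lesssim\lambda$ under which $m$, $\mu$ and $g$ are essentially bounded.

Let $u$ be the density of $P\circ U^{-1}$ with respect to $\lambda\circ U^{-1}$. The set $\{u=0\}$ is $P$-null, so (1) leaves $r$ undetermined there. Call the version of $r$ *canonical* if it vanishes $\lambda$-a.e. on this set. A canonical version always exists, and every version is canonical if $\lambda\ll P$.

**Proposition 1 (Derivative along Mixtures).** *Let Assumption 1 hold with $r$ canonical. For $G\in\mathcal G$ and $P_t=(1-t)P+tG$,*
$$\chi(P_t)=\chi(P)+t\,G\tilde\chi+o(t)\quad\text{as }t\downarrow0 .$$

## 4. Privacy

We now specify the mechanisms, choose $\lambda$, and transfer Proposition 1 to the private model.

### 4.1. Privacy Mechanism

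Given $(V,X)$, the output $Z$ is drawn from a known Markov kernel $Q(\cdot\mid X)$. Define
$$(Kk)(v,x)=\int k(v,z)\,Q(dz\mid x).$$
If $(V,X)$ has law $G$, then $(V,Z)$ has the law $\bar G$ given by $\bar Gk=G(Kk)$. The main result of KV covers two cases.

- **(a)** The spaces are arbitrary, and $Q(\cdot\mid x)=\alpha\delta_x+(1-\alpha)\nu$ for some $\alpha\in(0,1)$ and probability measure $\nu$. We take $\lambda=\bar P=\alpha P+(1-\alpha)P_V\otimes\nu$.
- **(b)** The space $\mathfrak V\times\mathfrak X$ is finite, and $Q$ is an invertible square matrix. We label the outputs by $\mathfrak X$ and take $\lambda$ to be counting measure.

In both cases $P\lesssim\lambda$.

**Lemma 2 (Inversion).** *For $q=1,2$, the operator $K$ is bounded on $L_q(\lambda)$ and has a bounded inverse, which fixes constants. For every probability measure $G\lesssim\lambda$,*
$$\bar G\lesssim\lambda\qquad\text{and}\qquad \bar G(K^{-1}h)=Gh\quad\text{for all }h\in L_1(\lambda).$$
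*Moreover, $G\mapsto\bar G$ is injective on the set of all probability measures.*

Thus $\psi(\bar G)=\chi(G)$ defines the target as a functional of the observed law. Under Assumption 1, the function $\tilde\psi=K^{-1}\tilde\chi$ belongs to $L_2^0(\bar P)$.

### 4.2. Private Inferential Properties

We use the definitions of van der Vaart (1998, Section 25.3). A tangent set consists of the scores $s$ of a collection of submodels $(\bar P_t)_{t\ge0}$ which start at $\bar P$ and are differentiable in quadratic mean there. The efficient influence function is the element $k$ of its closed linear span for which $\psi(\bar P_t)=\psi(\bar P)+t\bar P(ks)+o(t)$ along these submodels.

An estimator $T_n$ is asymptotically efficient if $\sqrt n(T_n-\psi(\bar P))=\sqrt n\,\mathbb P_nk+o_p(1)$, where $\mathbb P_n$ is the empirical measure. The name is justified by Theorem 25.20 and Lemma 25.23 there. If the tangent set is a convex cone, such a $T_n$ is regular, and the limit law of every regular estimator has $\mathcal N(0,\bar Pk^2)$ as a convolution factor.

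The mechanism may evaluate $\tilde\chi$ outside the support of $P$. We therefore record the following proviso:
$$r\text{ is canonical and, in case (b), }\bar P\text{ has no empty cell.} \tag{S}$$
It holds automatically if $\lambda\ll P$; in case (b), this is because an invertible matrix has no zero row or column. Example 1 below shows that (S) cannot be omitted.

**Proposition 2 (Efficient Influence Function of $\psi$).** *Under Assumption 1 and (S), the private model has a tangent set at $\bar P$ which is a convex cone with closed linear span $L_2^0(\bar P)$, and relative to which $\tilde\psi$ is the efficient influence function of $\psi$.*

No tangent set has a larger closed span, so further submodels cannot raise the bound $\bar P\tilde\psi^2$.

## 5. Private Estimation

Take three independent samples of size $n$ from $\bar P$, with empirical measures $\mathbb P_n,\mathbb P_n',\mathbb P_n''$. Let $\check r,\check\mu\in H$, $\check\gamma\in\Gamma$ and $\check p\in\mathbb R$ be computed from the second sample. Put
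$$\check e=\mathbb P_n''K^{-1}\dot f_{\check\mu,\check\gamma},\qquad \check a=\check e/\check p,\qquad \check\eta=(\check r,\check\mu,\check a,\check\gamma).$$
The initial estimate cancels from the one-step estimator of KV, which equals
$$\hat\psi_n=\mathbb P_nK^{-1}\phi_{\check\eta}.$$

**Assumption 2 (Nuisance Estimators).** We have $\phi_{\check\eta}\in L_2(\lambda)$, $\|\check r-r\|=o_p(1)$, $\check p-p=o_p(1)$,
$$\check\gamma-\gamma=O_p(n^{-1/2}),\qquad P[(\check r-r)(\check\mu-\mu)]=o_p(n^{-1/2}),$$
and one of the following:

- (i) $\|m-\mu\|_\infty<\infty$ and $\|\check\mu-\mu\|_\infty=o_p(1)$;
- (ii) $\|m-\check\mu\|_\infty=O_p(1)$, $\|\check\mu-\mu\|=o_p(1)$, and $|r|\le R$ $\lambda$-a.e. for a constant $R$.

**Theorem 1 (Asymptotic Efficiency of $\hat\psi_n$; KV, Corollary 1).** *In case (a) or (b), under Assumptions 1 and 2,*
$$\sqrt n\,(\hat\psi_n-\psi(\bar P))=\sqrt n\,\mathbb P_n\tilde\psi+o_p(1)\rightsquigarrow\mathcal N(0,\bar P\tilde\psi^2).$$
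*Under (S), $\tilde\psi$ is the efficient influence function, so that $\hat\psi_n$ is asymptotically efficient.*

Our assumptions regroup Assumptions 1 and 2 of KV, who write $P_{VX},P_{VZ},Q_{\mathcal X}$ for $P,\bar P,K$. We have dropped their second derivative of $f$, together with its bound, and their root-$n$ rate for $\check p$. Three points which are tacit in their statement are explicit in ours.

1. *Integrability of $\dot f_{\mu,\gamma}$.* KV use more than we do, since they apply the central limit theorem to $K^{-1}\dot f_{\mu,\gamma}$. The condition is automatic when $f$ is $\lambda$-a.e. linear in $\mu'$: take $\mu'=(1+\epsilon)\mu$ in Assumption 1.
2. *The norm.* In case (a), their norm is equivalent to ours. In case (b), they use $L_2(P)$, which is equivalent to ours when $P$ has no empty cell; their proof assumes this through their Lemma 5. They also allow the supremum norm, which dominates ours up to a constant in both cases.
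3. *The proviso (S).* Their efficiency argument applies $K^{-1}$ to an equality which holds only $P$-a.s. This step presumes $\lambda\ll P$, which implies (S).

The last two points concern the statement itself, not the method of proof.

**Example 1 (Noise outside the Support).** Let $V$ be uniform on $\{-1,1\}$, let $\mathfrak X=\{0,1\}$, and let $X=0$ a.s. Take $V_1,V_2$ empty, $m(v,x)=v$, $g=0$ and $f_{\mu',\gamma'}=\mu'(0)$, so that $\chi(P)=\mathbb E[V\mid X=0]$. We may take $\mu\equiv0$. We have $r(0)=1$, while $r(1)=b$ is arbitrary. For $\alpha=1/2$ and $\nu$ uniform,
$$\tilde\psi(v,0)=\tfrac{3-b}{2}\,v,\qquad \tilde\psi(v,1)=\tfrac{3b-1}{2}\,v,\qquad \bar P\tilde\psi^2=1+\tfrac34(b-1)^2 .$$
With $\check\eta=\eta$, all assumptions hold for every $b$. Yet under $(1-t)P+t\delta_{(1,1)}$ the estimator has bias $tb$. Hence it is regular only for the canonical choice $b=0$.

Now view the same mechanism as an instance of (b), with $b=0$ and $\check r\equiv1$. Then $\check r$ has zero error in $L_2(P)$, but the limiting variance is $1$ instead of $7/4$. Hence consistency in $L_2(P)$ does not suffice when cells are empty.

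## 6. Conclusion

The limiting distribution and the efficiency bound both come from Lemma 1. For the former, the product of errors is small by assumption. For the latter, it is zero by construction. Privacy enters only through the linearity of the mechanism and Lemma 2.

## References

- Chen, Y., Kennedy, E. H. and Balakrishnan, S. (2026). On the equivalence between Neyman orthogonality and pathwise differentiability. arXiv:2603.15817.
- Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* 21, C1–C68.
- Chernozhukov, V., Newey, W. K. and Singh, R. (2022). Automatic debiased machine learning of causal and structural effects. *Econometrica* 90, 967–1027.
- Ichimura, H. and Newey, W. K. (2022). The influence function of semiparametric estimators. *Quantitative Economics* 13, 29–61.
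- Kennedy, E. H. (2024). Semiparametric doubly robust targeted double machine learning: a review. In *Handbook of Statistical Methods for Precision Medicine*, 207–236. Chapman and Hall/CRC.
- Kormos, M. and van der Vaart, A. (2026). Private rate-double-robust inference. arXiv:2606.20427.
- Newey, W. K. (1994). The asymptotic variance of semiparametric estimators. *Econometrica* 62, 1349–1382.
- Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.
- Rotnitzky, A., Smucler, E. and Robins, J. M. (2021). Characterization of parameters with a mixed bias property. *Biometrika* 108, 231–238.
- Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. *Annals of Statistics* 14, 1139–1151.
- Tian, Q. and Zhao, J. (2024). Efficient and model-agnostic parameter estimation under privacy-preserving post-randomization data. arXiv:2403.07288.
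- van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
- von Mises, R. (1947). On the asymptotic distribution of differentiable statistical functions. *Annals of Mathematical Statistics* 18, 309–348.
- Warner, S. L. (1965). Randomized response: a survey technique for eliminating evasive answer bias. *Journal of the American Statistical Association* 60, 63–69.

## Appendix A. Rate-Double-Robust Inference

This appendix proves the results of Section 3.

**Proof of Lemma 1.** By subtraction,
$$\begin{aligned}\phi_{\eta'}-\phi={}&(r'-r)(m-\mu')-r(\mu'-\mu)+(a'-a)I(g-\gamma)\\&-a'I(\gamma'-\gamma)+(f_{\mu',\gamma'}-f_{\mu,\gamma}).\end{aligned}\tag{2}$$
All five terms tend to zero in $L_2(\lambda)$, the first four by the definition of $D$ and the last by Assumption 1. This proves the first claim. It also shows that each term is $P$-integrable once $D(\eta')$ is small.

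Now integrate (2) under $P$. Conditioning on $U$ replaces $m$ by $\mu$ in the first term. The second term has mean $Pf_{\mu,\gamma}-Pf_{\mu',\gamma}$ by (1), and the third has mean zero. Since $ap=P\dot f_{\mu,\gamma}$,
$$\begin{aligned}P\phi_{\eta'}-\chi(P)+P[(r'-r)(\mu'-\mu)]&=P(f_{\mu',\gamma'}-f_{\mu',\gamma})-a'p(\gamma'-\gamma)\\&=\int_\gamma^{\gamma'}\big\{P(\dot f_{\mu',y}-\dot f_{\mu,\gamma})-(a'-a)p\big\}\,dy .\end{aligned}$$
For $y$ between $\gamma$ and $\gamma'$, we have $\rho(\mu',y)\le D(\eta')$. Hence $P|\dot f_{\mu',y}-\dot f_{\mu,\gamma}|\to0$ uniformly in such $y$, by Assumption 1. This justifies the use of Fubini's theorem, and shows that the integral is $o(|\gamma'-\gamma|)$. ∎

**Proof of Proposition 1.** Let $w$ be the density of $G\circ U^{-1}$ with respect to $\lambda\circ U^{-1}$. By Bayes' rule, with $0/0=0$, the regressions under $P_t$ are
$$\mu_t=\mu+\frac{tw}{(1-t)u+tw}\,\mathbb E_G[m-\mu\mid U],\qquad \gamma_t=\gamma+\frac{t\,G[I(g-\gamma)]}{P_tI},$$
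where we take a bounded version of the conditional expectation. Thus $\gamma_t-\gamma=O(t)$, while $\mu_t-\mu$ is uniformly bounded and tends to zero on $\{u>0\}$. This set carries $P$, and $r\in L_2(\lambda)$ vanishes off it. Dominated convergence therefore gives $D(\eta_t)\to0$ for
$$\eta_t=(r,\mu_t,a,\gamma_t).$$

The first coordinate of $\eta_t$ is $r$ itself, so Lemma 1 gives $P\phi_{\eta_t}-\chi(P)=o(t)$. It also gives $G\phi_{\eta_t}\to G\phi$, because $G\lesssim\lambda$.

The terms $r(m-\mu_t)$ and $aI(g-\gamma_t)$ are integrable under both $P$ and $G$. They have $P_t$-mean zero by the definition of $\mu_t$ and $\gamma_t$. Hence $\chi(P_t)=P_t\phi_{\eta_t}$, and
$$\chi(P_t)-\chi(P)=(1-t)\{P\phi_{\eta_t}-\chi(P)\}+t\{G\phi_{\eta_t}-\chi(P)\}=t\,G\tilde\chi+o(t).\qquad∎$$

## Appendix B. Privacy

This appendix proves the results of Sections 4 and 5.

### B.1. Private Inferential Properties

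**Proof of Lemma 2.** In case (b), $K$ is an invertible linear map of a finite-dimensional space. In case (a), $K=\alpha\,\mathrm{id}+(1-\alpha)\Pi$, where $(\Pi h)(v,x)=\int h(v,z)\,\nu(dz)$. The operator $\Pi$ is bounded, since Jensen's inequality gives
$$\lambda|\Pi h|^q\le(P_V\otimes\nu)|h|^q\le(1-\alpha)^{-1}\lambda|h|^q .$$
As $\Pi^2=\Pi$, the inverse of $K$ is the bounded operator $\alpha^{-1}\{\mathrm{id}-(1-\alpha)\Pi\}$. In both cases $K1=1$.

If $G\le C\lambda$, boundedness on $L_1(\lambda)$ gives
$$\bar G(B)=G(K\mathbf 1_B)\le C\lambda(K\mathbf 1_B)\le C'\lambda(B).$$
The relation $\bar Gk=G(Kk)$ therefore holds for all $k\in L_1(\lambda)$, and we take $k=K^{-1}h$.

For bounded $h$, the function $K^{-1}h$ is bounded and $KK^{-1}h=h$ pointwise. Then $\bar G(K^{-1}h)=Gh$ holds for every probability measure $G$, which proves injectivity. ∎

**Proof of Proposition 2.** We have $\lambda\lesssim\bar P$, by definition in case (a) and by (S) in case (b). For $G\in\mathcal G$, Lemma 2 thus shows that $s_G=d\bar G/d\bar P-1$ is bounded. The mechanism maps $P_t=(1-t)P+tG$ to
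$$d\bar P_t=(1+ts_G)\,d\bar P .$$
This submodel is differentiable in quadratic mean with score $s_G$, because $(\sqrt{1+ts_G}-1)/t\to s_G/2$ uniformly. Rescaling $t$ gives the tangent set $\{\tau s_G:\tau\ge0,\ G\in\mathcal G\}$, which is a convex cone as $\mathcal G$ is convex.

For every $k\in L_2^0(\bar P)\subset L_2(\lambda)$,
$$\bar P(ks_G)=\bar Gk=G(Kk). \tag{3}$$
Taking $k=\tilde\psi$ in (3) turns Proposition 1 into
$$\psi(\bar P_t)=\psi(\bar P)+t\,\bar P(\tilde\psi s_G)+o(t).$$

It remains to show that the closed span of the scores is $L_2^0(\bar P)$, and so contains $\tilde\psi$. Let $k\in L_2^0(\bar P)$ be orthogonal to every $s_G$. By (3), $G(Kk)=0$ for all $G\in\mathcal G$. If a set $\{Kk>0,\ |m|+|\mu|+|g|\le j\}$ had positive $\lambda$-measure, the normalised restriction of $\lambda$ to it would be a $G\in\mathcal G$ with $G(Kk)>0$. The same argument applies to $-k$. Hence $Kk=0$ $\lambda$-a.e., and $k=0$ by Lemma 2. ∎

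### B.2. Private Estimation

**Proof of Theorem 1.** If a random function $d_n$ is independent of $\mathbb P_n$ and $\|d_n\|=o_p(1)$, then
$$\mathbb P_nK^{-1}d_n=Pd_n+o_p(n^{-1/2}). \tag{4}$$
Indeed, given $d_n$ with $\|d_n\|<\infty$, the left side has mean $Pd_n$ and variance at most $C\|d_n\|^2/n$, by Lemma 2. By Chebyshev's inequality, it deviates from $Pd_n$ by more than $\epsilon/\sqrt n$ with probability at most $\mathbb E\min(1,C\|d_n\|^2/\epsilon^2)\to0$. The same holds for $\mathbb P_n''$.

We verify that the five terms of $D(\check\eta)$ are $o_p(1)$.

1. Assumption 2 gives $\rho(\check\mu,\check\gamma)=o_p(1)$.
2. Apply (4) to $\mathbb P_n''$ and $d_n=\dot f_{\check\mu,\check\gamma}-\dot f_{\mu,\gamma}$, whose norm is $o_p(1)$ by Assumption 1. With the law of large numbers and Lemma 2, this gives $\check e=\mathbb P_n''K^{-1}\dot f_{\mu,\gamma}+o_p(1)=e+o_p(1)$. Hence $\check a-a=o_p(1)$.
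3. The third term is at most $\|\check r-r\|\,\|m-\check\mu\|_\infty=o_p(1)O_p(1)$, under either (i) or (ii).
4. The fourth is at most $\|r\|\,\|\check\mu-\mu\|_\infty$ under (i), and at most $R\|\check\mu-\mu\|$ under (ii).
5. The fifth is $o_p(1)$ by item 2 if $I(g-\gamma)\in L_2(\lambda)$. Suppose otherwise. With probability tending to one, the left side of (2) at $\eta'=\check\eta$ and its other four terms lie in $L_2(\lambda)$. Then so does $(\check a-a)I(g-\gamma)$, which forces $\check a=a$, and the term is zero.

Lemma 1 and the two rates in Assumption 2 now give
$$\|\phi_{\check\eta}-\phi\|=o_p(1),\qquad P(\phi_{\check\eta}-\phi)=o_p(n^{-1/2}).$$
Apply (4) to $d_n=\phi_{\check\eta}-\phi$. Since $K^{-1}\phi=\psi(\bar P)+\tilde\psi$,
$$\hat\psi_n=\mathbb P_nK^{-1}\phi+o_p(n^{-1/2})=\psi(\bar P)+\mathbb P_n\tilde\psi+o_p(n^{-1/2}).$$
The central limit theorem gives the limit law. Under (S), Proposition 2 shows that $\tilde\psi$ is the efficient influence function. ∎
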